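\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Top}{\mathbf{Spc}}
\newcommand{\comp}{\mathbin{\diamond}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\id}{id}

\title{A short proof of the completion theorem for $A_\infty$-monads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer and Libman showed that the completion of an algebra over an $A_\infty$-operad, and in particular of an $A_\infty$-monad, is again an algebra over an $A_\infty$-operad. We give a short proof based on the homotopy extension property. The argument uses a unit law but no associativity, so it applies to every operad with a homotopy unit.
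\end{abstract}

\maketitle

\section{Introduction}

Bousfield and Kan asserted in \cite[I.5.6]{BK} that $R$-completion is a monad. The assertion was withdrawn, but it holds up to homotopy \cite{Bou,Lib}, and Bauer and Libman \cite{BL} proved that the homotopies can be chosen coherently. This paper gives a shorter and more elementary proof of their theorem in its full generality.

Fix a convenient category $\Top$ of spaces \cite{St}. Let $(\E,\comp,I)$ be a complete and cocomplete monoidal category, tensored and cotensored over $\Top$, in which $\comp$ is continuous. Operads are non-symmetric, and an operad is $A_\infty$ if its spaces are contractible CW-complexes. The powers of an $A$-algebra $K\in\E$ form a diagram over a thickening $\Delta(A)$ of the simplex category. The homotopy limit of this diagram is the \emph{completion} $\hat K$, and it has a projection $\tau\colon\hat K\to K$; see Section~\ref{s:completion}.

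\begin{thm}[{\cite[Theorem 1.1]{BL}}]\label{main}
Every operad $A$ admits a morphism of operads $\hat A\to A$ such that, for each $A$-algebra $K$ in $\E$, the completion $\hat K$ is an $\hat A$-algebra and $\tau\colon\hat K\to K$ is a morphism of $\hat A$-algebras. The operad $\hat A$ is $A_\infty$ whenever $A$ is.
\end{thm}

Let $\C$ be a complete and cocomplete category, tensored and cotensored over $\Top$. An \emph{$A$-monad} on $\C$ is an $A$-algebra in the category of continuous endofunctors of $\C$ under composition, formed in a larger universe. Taking this category for $\E$ gives the following.

\begin{cor}
The completion of an $A$-monad $K$ is an $\hat A$-monad, and $\tau$ is a morphism of $\hat A$-monads. In particular, $A_\infty$-monads are closed under completion.
\end{cor}

The idea of the proof is as follows. A map $\hat K^{\comp n}\to\hat K$ is a coherent family of maps $\hat K^{\comp n}\to K^{\comp q}$. One obtains such maps from \emph{words} with $n$ letters: project each factor $\hat K$ to a power of $K$, and then apply operations of $A$. The difficulty is to show that the space $W_n(q)$ of words is contractible, and we do this by removing one letter at a time. For an ordinary monad with unit $\eta$, the strict limit of the cobar construction is the equalizer of $\eta K$ and $K\eta$, studied by Fakir \cite{Fa}. Informally, its elements satisfy $1\otimes x=x\otimes 1$. For the homotopy limit, a version of this relation holds up to natural homotopy. We insert a unit in front of a word, exchange it with the first letter, and multiply the extra factor back in. This deforms the identity of $W_n(q)$ into a map which factors through $W_{n-1}(q)$.

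The argument needs very little from $A$. Say that $A$ \emph{has a homotopy unit} if $A(0)$ is contractible, the identity $\iota\in A(1)$ is a nondegenerate base point, and there are $\eta\in A(0)$ and $\mu\in A(2)$ such that $\mu\bullet(\eta,\iota)$ lies in the path component of $\iota$. Here $\bullet$ is operad composition. Every $A_\infty$-operad has a homotopy unit, as does the operad for unital, non-associative multiplications. The same proof therefore gives more than was claimed.

\begin{thm}\label{more}
If $A$ has a homotopy unit, then $\hat A\to A$ is a weak equivalence, and the action of $\hat A$ on $\hat K$ factors through an $A_\infty$-operad.
\end{thm}

The operads used below are those of \cite{BL}, written in terms of words instead of Kan extensions. The functors $W_n$ are convolution powers in the sense of Day \cite{Day}. Operads of maps into such powers also appear in the work of McClure and Smith \cite[\S3]{MS}, who credit the idea to Beilinson; see also Batanin \cite{Ba}. Our contribution is the contraction in Theorem~\ref{contractible}. In \cite{BL}, the space $W_n(q)$ is identified with a homotopy colimit over $n$ copies of $\Delta(A)$. This is compared with a homotopy colimit over $n$ copies of $\Delta$ by means of the Reedy model structure, and the latter is computed by a combinatorial lemma on ordinal sums. All three steps disappear here, as does the homotopy invariance of homotopy limits. We use instead one standard extension lemma, proved in Section~\ref{s:holim}, and apply it three times.

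Two other approaches cover related ground. The short argument of \cite[\S3]{MS} rests on a homeomorphism between the cosimplicial simplex and its convolution square, and applies to totalizations of strict monoids. Farjoun and Ivanov \cite{FI} use a cofinality theorem to identify the completion of a monad on an $\infty$-category with a codensity monad. This yields a universal property, which we do not address, but it concerns endofunctors rather than algebras in an arbitrary $\E$.

\section{Homotopy limits and extensions}\label{s:holim}

This section supplies the homotopy theory that we need. Limits, colimits and mapping spaces are formed in $\Top$, so that the product with a fixed space preserves colimits. A \emph{cofibration} is a closed Hurewicz cofibration. A point is \emph{nondegenerate} if its inclusion is a cofibration, as is the case for every point of a CW-complex. We recall two facts.
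\begin{enumerate}
\item If $L\subseteq M$ and $L'\subseteq M'$ are cofibrations, then so is the inclusion of $L\times M'\cup M\times L'$ in $M\times M'$ \cite[Theorem 6.3]{St}.
\item If $L\subseteq M$ is a cofibration, then any map from $L$ to a contractible space extends over $M$, because it is homotopic to a constant map.
\end{enumerate}

Let $C$ be a small topological category. All functors are continuous, $\Nat$ denotes the space of natural transformations, and we abbreviate $X(a)(x)$ to $ax$. The bar construction $EC\colon C\to\Top$ sends $q$ to the realization of the simplicial space whose $k$-simplices are the chains
\[
q\xleftarrow{a_0}p_0\xleftarrow{a_1}p_1\leftarrow\dots\xleftarrow{a_k}p_k .
\]
The $i$th face omits $p_i$, the $i$th degeneracy repeats it, and $C$ acts by composition with $a_0$. We write points as $[a_0,\dots,a_k;t]$ with $t\in\Delta^k$. The homotopy
\[
[a_0,\dots,a_k;t]\mapsto[\id_q,a_0,\dots,a_k;(s,(1-s)t)],\qquad 0\le s\le 1,
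\]
contracts $EC(q)$ to the vertex $\kappa_q=[\id_q]$.

\begin{lem}\label{extension}
Suppose that the identities of $C$ are nondegenerate points and that $X\colon C\to\Top$ has contractible values. Then for each object $c$, evaluation at $\kappa_c$ is a trivial Serre fibration $\Nat(EC,X)\to X(c)$. In particular, $\Nat(EC,X)$ is weakly contractible, and so it is nonempty and path connected.
\end{lem}

\begin{proof}
Let $B$ be a ball of dimension $\ge0$. Suppose given a family $f_y\colon EC\to X$ for $y\in\partial B$, and a map $x\colon B\to X(c)$ with $x(y)=f_y(\kappa_c)$ on $\partial B$. We must extend the family over $B$ so that this equation still holds. We do so by induction over the skeleta $F_k$ of $EC$, starting from $F_{-1}=\emptyset$.

Let $M_k(p)$ be the space of all $(a_1,\dots,a_k;t)$, where $a_1,\dots,a_k$ is a chain with $p_0=p$ and $t\in\Delta^k$. Let $L_k(p)$ be the subspace where $t\in\partial\Delta^k$ or some $a_i$ is an identity. Its inclusion is a cofibration by (1). By the usual description of the skeleta of a realization \cite[\S11]{May}, $EC$ is the colimit of the $F_k$, and $F_k$ is obtained from $F_{k-1}$ by attaching $\coprod_p C(p,-)\times M_k(p)$ along $\coprod_p C(p,-)\times L_k(p)$.

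Assume that the family has been extended over $B$ on $F_{k-1}$. For each $p$, the formula $(y,u)\mapsto f_y[\id_p,u]$ then defines a map
\[
B\times L_k(p)\ \cup\ \partial B\times M_k(p)\longrightarrow X(p).
\]
By (1) and (2) it extends to a map $\phi_p\colon B\times M_k(p)\to X(p)$. If $k=0$ and $p=c$, then $M_k(p)$ is a point and $L_k(p)$ is empty, and we choose $\phi_c=x$. Setting $f_y[a_0,u]=a_0\,\phi_p(y,u)$ extends the family to $F_k$.
\end{proof}

\section{Algebras over operads and their completions}\label{s:completion}

We recall the definitions of \cite[\S3]{BL}, using one ordered set of each cardinality.

\subsection{Categories of operators}
For an operad $A$, the category $D_+=\Delta_+(A)$ has objects $0,1,2,\dots$ and morphism spaces
\[
D_+(p,q)=\coprod_{p_1+\dots+p_q=p}A(p_1)\times\dots\times A(p_q).
\]
Composition comes from that of $A$. Addition of objects and concatenation $\sqcup$ of tuples make $D_+$ a strict monoidal category. Thus $D_+(n,1)=A(n)$, and $a\bullet(b_1,\dots,b_n)=a\circ(b_1\sqcup\dots\sqcup b_n)$. Let $D=\Delta(A)$ be the full subcategory on the objects $p\ge1$, and put
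\[
W=ED,\qquad \kappa=\kappa_1\in W(1).
\]
If $\iota$ is nondegenerate, then so is $\id_p=(\iota,\dots,\iota)$, and Lemma~\ref{extension} applies to $D$.

\subsection{The completion}
We suppress the coherence isomorphisms of $\E$. An \emph{$A$-algebra} is an object $K\in\E$ with a morphism $\sigma$ from $A$ to the endomorphism operad $n\mapsto\map_\E(K^{\comp n},K)$. Its \emph{cobar construction} is the monoidal functor $R\colon D_+\to\E$ with $R(p)=K^{\comp p}$ and $R(a_1,\dots,a_q)=\sigma(a_1)\comp\dots\comp\sigma(a_q)$.

\begin{defn}
The \emph{completion} $\hat K$ is the homotopy limit of $R$ over $D$, that is, the limit of $R|_D$ weighted by $W$.
\end{defn}

In other words \cite[\S3.1]{Ke}, each $w\in W(p)$ determines a morphism $\langle w\rangle\colon\hat K\to K^{\comp p}$ which depends continuously on $w$ and satisfies $\langle aw\rangle=R(a)\circ\langle w\rangle$, and for every $Z\in\E$ the map
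\begin{equation}\label{universal}
\map_\E(Z,\hat K)\to\Nat\bigl(W,\map_\E(Z,R(-))\bigr),\qquad u\mapsto\bigl(w\mapsto\langle w\rangle\circ u\bigr),
\end{equation}
is a homeomorphism. The projection $\hat K\to K$ is $\tau=\langle\kappa\rangle$.

\section{The operad of words}\label{s:words}

In this section we attach to $A$ an operad $\tilde A$, and show that its spaces are weakly contractible if $A$ has a homotopy unit.

\begin{defn}
For $n,q\ge0$, the space $W_n(q)$ of \emph{words with $n$ letters} is the quotient in $\Top$ of
\[
\coprod_{p_1,\dots,p_n\ge1}D_+(p_1+\dots+p_n,q)\times W(p_1)\times\dots\times W(p_n)
\]
by the relations
\begin{equation}\label{relation}
\bigl(a\circ(b_1\sqcup\dots\sqcup b_n);w_1,\dots,w_n\bigr)\sim(a;b_1w_1,\dots,b_nw_n)
\end{equation}
for morphisms $b_i$ of $D$.
\end{defn}

Composition with $a$ makes $W_n$ a functor on $D_+$. We have $W_0(q)=A(0)^q$, and on $D$ we identify $W_1$ with $W$ by $(a;w)\mapsto aw$. Words are concatenated by the rule
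\[
(a;w_1,\dots,w_n)\sqcup(a';w'_1,\dots,w'_m)=(a\sqcup a';w_1,\dots,w_n,w'_1,\dots,w'_m).
\]
This operation is associative, has the empty word $\id_0\in W_0(0)$ as its unit, and satisfies
\begin{equation}\label{interchange}
az\sqcup a'z'=(a\sqcup a')(z\sqcup z').
\end{equation}
The class of $(a;w_1,\dots,w_n)$ can now be written as $a(w_1\sqcup\dots\sqcup w_n)$. A continuous formula in $a,w_1,\dots,w_n$, possibly with parameters, defines a continuous map on $W_n(q)$ as soon as it respects \eqref{relation}.

\begin{defn}
Let $\tilde A(n)=\Nat(W,W_n|_D)$. A sequence $\bg=(g_1,\dots,g_n)$ with $g_i\in\tilde A(k_i)$ defines a natural \emph{substitution} map $\bg_\#\colon W_n\to W_{k_1+\dots+k_n}$ by
\[
\bg_\#\bigl(a(w_1\sqcup\dots\sqcup w_n)\bigr)=a(g_1w_1\sqcup\dots\sqcup g_nw_n).
\]
This respects \eqref{relation} by \eqref{interchange} and the naturality of the $g_i$. For $f\in\tilde A(n)$, put $f\bullet\bg=\bg_\#\circ f$.
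\end{defn}

\begin{prop}\label{operad}
With this composition and the unit $\id_W$, the spaces $\tilde A(n)$ form an operad.
\end{prop}

\begin{thm}\label{contractible}
If $A$ has a homotopy unit, then $W_n(q)$ is contractible for all $n\ge0$ and $q\ge1$.
\end{thm}

\begin{proof}[Proof of Proposition~\ref{operad}]
The unit laws say that $(\id_W,\dots,\id_W)_\#=\id$ and $(g)_\#=g$, which are clear. For associativity, let $\bh$ be the concatenation of sequences $\bh_1,\dots,\bh_n$ of lengths $k_1,\dots,k_n$. By \eqref{interchange}, substitution commutes with concatenation. Hence $\bh_\#\circ\bg_\#$ and $(g_1\bullet\bh_1,\dots,g_n\bullet\bh_n)_\#$ both send $a(w_1\sqcup\dots\sqcup w_n)$ to
\[
a\bigl((\bh_1)_\#g_1w_1\sqcup\dots\sqcup(\bh_n)_\#g_nw_n\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{contractible}]
The spaces $W_0(q)=A(0)^q$ are contractible. This starts an induction on $n$, and by Lemma~\ref{extension} it also provides a natural map $e\colon W\to W_0|_D$.

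Next consider the functor $p\mapsto W(1+p)$ on $D$, where a morphism $b$ acts by $\id_1\sqcup b$. Its values are contractible. Regarding $\eta$ as a word in $W_0(1)$, we have two natural maps from $W$ to this functor,
\[
H_0w=\eta\sqcup w\qquad\text{and}\qquad H_1w=\kappa\sqcup e(w).
\]
By Lemma~\ref{extension} they are joined by a path $H_t$ of natural maps.

Now let $n\ge1$, and define a homotopy $h_t\colon W_n(q)\to W_n(1+q)$ by applying $H_t$ to the first letter:
\[
h_t\bigl(a(w_1\sqcup\dots\sqcup w_n)\bigr)=(\id_1\sqcup a)(H_tw_1\sqcup w_2\sqcup\dots\sqcup w_n).
\]
This respects \eqref{relation} because $H_t(bw)=(\id_1\sqcup b)H_tw$. By \eqref{interchange}, its two ends are
\[
h_0z=(\eta\sqcup\id_q)z\qquad\text{and}\qquad h_1z=\kappa\sqcup r(z),
\]
where $r=(e,\id_W,\dots,\id_W)_\#\colon W_n(q)\to W_{n-1}(q)$.

Put $m=\mu\sqcup\id_{q-1}\in D(1+q,q)$. Then $m\circ(\eta\sqcup\id_q)=(\mu\bullet(\eta,\iota))\sqcup\id_{q-1}$, which by hypothesis is joined to $\id_q$ by a path. As self-maps of $W_n(q)$, therefore,
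\[
\id\ \simeq\ mh_0\ \simeq\ mh_1 .
\]
The last map is $z\mapsto m(\kappa\sqcup r(z))$. It factors through $W_{n-1}(q)$, which is contractible by induction. So the identity of $W_n(q)$ is null-homotopic.
\end{proof}

\section{The action of $\tilde A$ on the completion}

Here $A$ is any operad and $K$ is any $A$-algebra in $\E$.

\begin{prop}\label{action}
The completion $\hat K$ is an $\tilde A$-algebra.
\end{prop}

\begin{proof}
Extend the notation $\langle w\rangle$ from letters to words by
\[
\bigl\langle a(w_1\sqcup\dots\sqcup w_n)\bigr\rangle=R(a)\circ\bigl(\langle w_1\rangle\comp\dots\comp\langle w_n\rangle\bigr)\colon\hat K^{\comp n}\to K^{\comp q}.
\]
Since $R$ is monoidal, this respects \eqref{relation}, and we have $\langle az\rangle=R(a)\circ\langle z\rangle$ and $\langle z\sqcup z'\rangle=\langle z\rangle\comp\langle z'\rangle$. By \eqref{universal}, each $f\in\tilde A(n)$ determines a unique $\bar f\colon\hat K^{\comp n}\to\hat K$, depending continuously on $f$, such that
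\begin{equation}\label{fbar}
\langle w\rangle\circ\bar f=\langle fw\rangle\qquad\text{for all } w.
\end{equation}
Clearly $\overline{\id_W}=\id_{\hat K}$. For a word $z=a(w_1\sqcup\dots\sqcup w_n)$, equation \eqref{fbar} gives
\[
\langle z\rangle\circ(\bar g_1\comp\dots\comp\bar g_n)=R(a)\circ\bigl(\langle g_1w_1\rangle\comp\dots\comp\langle g_nw_n\rangle\bigr)=\langle\bg_\#z\rangle .
\]
Taking $z=fw$ shows that $\bar f\circ(\bar g_1\comp\dots\comp\bar g_n)$ satisfies the equation which characterizes $\overline{f\bullet\bg}$. Thus $f\mapsto\bar f$ is a morphism of operads.
\end{proof}

\section{Compatibility with the projection}

It remains to select the operations on $\hat K$ which cover operations on $K$. Let
\[
P(n)=\bigl\{(a,f)\in A(n)\times\tilde A(n)\ \big|\ f\kappa=a(\kappa^{\sqcup n})\text{ in }W_n(1)\bigr\}.
\]

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{more}]
The spaces $P(n)$ form a suboperad of $A\times\tilde A$. Indeed $(\iota,\id_W)\in P(1)$, and if $(a,f)\in P(n)$ and $(b_i,g_i)\in P(k_i)$ with $k=\sum k_i$, then
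\[
(f\bullet\bg)\kappa=a(g_1\kappa\sqcup\dots\sqcup g_n\kappa)=\bigl(a\bullet(b_1,\dots,b_n)\bigr)(\kappa^{\sqcup k})
\]
by \eqref{interchange}. The operad $P$ acts on $K$ through $A$, and on $\hat K$ through $\tilde A$ by Proposition~\ref{action}. The map $\tau$ is a morphism of $P$-algebras, since for $(a,f)\in P(n)$ we have
\[
\tau\circ\bar f=\langle f\kappa\rangle=\langle a(\kappa^{\sqcup n})\rangle=\sigma(a)\circ\tau^{\comp n}.
\]
The functor $|\Sing(-)|$ preserves finite products, so $\hat A=|\Sing P|$ is an operad of CW-complexes with a weak equivalence of operads $\hat A\to P$. Restricting along it proves the first assertion of Theorem~\ref{main}.

Suppose that $A$ has a homotopy unit. By Theorem~\ref{contractible} and Lemma~\ref{extension}, the space $\tilde A(n)$ is weakly contractible and evaluation at $\kappa$ is a trivial Serre fibration $\tilde A(n)\to W_n(1)$. The projection $P(n)\to A(n)$ is a pullback of this map, so it is a trivial Serre fibration too. Hence $\hat A\to A$ is a weak equivalence. The action of $\hat A$ on $\hat K$ factors through $|\Sing\tilde A|$, which is an $A_\infty$-operad by Whitehead's theorem. This proves Theorem~\ref{more}.

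Finally, if $A$ is an $A_\infty$-operad then it has a homotopy unit. Each CW-complex $\hat A(n)$ is then weakly equivalent to $A(n)$, and is therefore contractible.
\end{proof}

\end{document}
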